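\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\e}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Dual dressed phases of the superconformal index]
{On the Dual Dressed Phases of the $\mathcal N=4$ Superconformal Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textit{Even though the a priori evidence in favour of the unobstructed saddle
conjecture is not strong, \dots\ we proceed by initially putting all doubt aside.
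--- Choi et al., 2025}
\end{quote}

\tableofcontents

\section{Introduction}

\subsection{Objective}
This paper determines, for large charges, the $N\to\infty$ growth rate of the
coefficients of the unitary matrix integral
\[
I_N=\int_{\mathrm U(N)}\exp\Big(\sum_{k\ge1}\frac{f_k}{k}\,|\Tr U^k|^2\Big)\dd U,
\qquad
f_k=1-\frac{(1-y_1^k)(1-y_2^k)(1-y_3^k)}{(1-q^k)^2},
\]
where $q^2=y_1y_2y_3$. This is the superconformal index of $\mathcal N=4$
Yang--Mills theory \cite{KMMR}, with both angular fugacities equal to $q$.
Put $\e(x)=e^{2\pi\ii x}$ and
\[
y_a=\e(\Delta_a),\qquad q=\e(\tau),\qquad \Delta_1+\Delta_2+\Delta_3=1+2\tau .
\]
When every $\Im\Delta_a$ is positive there is a convergent expansion
\[
I_N=\sum_{\n\in\mathbb L,\ \n\ge0}d_N(\n)\,\e(\n\cdot\Delta),\qquad
\mathbb L=\Z^3\cup\big(\Z+\tfrac12\big)^3 .
\]
The integer $d_N(\n)$ is a signed count of supersymmetric states whose $R$-charges
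and angular momenta satisfy $Q_a+\frac12(J_1+J_2)=n_a$. These integers oscillate
and occasionally dip \cite{ACKKN}, so one studies their envelope. We say that the
index has \emph{entropy} $S(j)$ at $j\in(0,\infty)^3$ if the upper and lower
limits, as $N\to\infty$, of
\[
N^{-2}\log\max\big\{|d_N(\n)| : |\n-N^2j|\le\delta N^2\big\}
\]
both tend to $S(j)$ as $\delta\to0$. The norm on vectors is the maximum norm,
and inequalities between vectors are coordinatewise.

Holography compares $S(j)$ with the entropy of the supersymmetric $\mathrm{AdS}_5$
black holes of Gutowski and Reall \cite{GR}. For $j\ge0$ let $\xi$ be a root of
\begin{equation}\label{eq:cubic}
2(\xi-j_1)(\xi-j_2)(\xi-j_3)=\xi^2
\end{equation}
with largest imaginary part, and set $S_\BH(j)=2\pi\Im\xi$. A black hole with
indicial charges $N^2j$ has Bekenstein--Hawking entropy $N^2S_\BH(j)$
\cite{HHZ,CCMM,CKKN}. If all three roots are real, there is no such black hole
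of positive area.

Choi, Jain, Kim, Krishna, Kwon, Lee, Minwalla and Patel \cite{Choi} predicted that
the equality $S=S_\BH$ fails once the charges are sufficiently unequal. In their
picture the black hole hands its surplus charge to matter outside the horizon,
and the signs in the index do not cancel the resulting states. The prediction
follows from their ``dressed concentration'' and ``unobstructed saddle''
conjectures. For equal angular fugacities it takes the following form.

\begin{conj}\label{conj:main}
The entropy of the index exists, and
\[
S(j)=\max_{0\le j'\le j}S_\BH(j').
\]
\end{conj}

The formula has seven branches, according to which of the constraints $j'_a\le j_a$
are slack at the maximum. If none is slack, the index counts a bare black hole.
If one or two are slack, it counts a \emph{dual dressed black hole} of rank two or
four, in which the surplus is carried by dual giant gravitons \cite{DDBH}. We
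prove the conjecture for large charges, in all seven phases.

\subsection{Results}
The proof has an algebraic part, a part concerning $I_N$ as a function, and a part
concerning its coefficients.

\subsubsection{Exact formulas}
Write $\Pi_i(y)=(1-y)(1-y^2)\cdots(1-y^i)$, so that $1/\Pi_i$ counts the states of
$i$ bosons in a harmonic well. With $I_0=1$, define the \emph{reduced indices}
$R_N$ recursively by
\begin{equation}\label{eq:dress}
I_N=\sum_{i_1+i_2\le N}\frac{R_{N-i_1-i_2}}{\Pi_{i_1}(y_1)\,\Pi_{i_2}(y_2)} .
\end{equation}
One may think of $i_1,i_2$ as numbers of dual giants. Our first result says that
they account for all the unbounded towers of states in the directions $n_1,n_2$.

\begin{thm}\label{thm:exact}
The coefficient of $\e(\n\cdot\Delta)$ in $R_N$ vanishes whenever
$\max(n_1,n_2)>5N^2(n_3+1)$.
\end{thm}

\subsubsection{Local asymptotics}
The black hole corresponds to the free energy
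\[
F(\Delta)=\lambda\Delta_1\Delta_2\Delta_3,\qquad \lambda=-\pi\ii/\tau^2 .
\]
In Section \ref{sec:local} we fix a small $\tau$ and expand $I_N$ according to the
number $m$ of eigenvalues that have left the main cluster. The term $m=0$ has
modulus close to $N|\tau^{-1}e^{N^2F}|$. The $m$th term is an integral in $O(m)$
variables of an explicit singular kernel against a function that is exponentially
smaller in $mN$ and continues analytically across $|y_1|=|y_2|=1$. This is
Theorem \ref{thm:sectors}.

\subsubsection{Coefficient asymptotics}
The expansion implies that, beyond the black hole charge, the coefficients of $R_N$
nearly satisfy a linear recurrence of bounded order. By Theorem \ref{thm:exact} they
eventually vanish, so they are negligible throughout that range. We can then
isolate one term of \eqref{eq:dress} by its frequency, a root of unity, and this
rules out cancellation.

\begin{thm}\label{thm:main}
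There is a constant $J_0$ such that Conjecture \ref{conj:main} holds for every $j$
with
\[
J:=\min_a j_a\ge J_0\quad\text{and}\quad \max_a j_a\le\exp(J^{1/3}).
\]
Uniformly in this range, $S(j)\sim\sqrt3\,\pi\,(J^2/2)^{1/3}$ as $J\to\infty$.
\end{thm}

The range contains all sufficiently distant points of every ray in $(0,\infty)^3$.
On most of it there is no black hole at all. Indeed, if $j_3<j_2\le j_1$ and
$(j_2-j_3)^3>4j_2^2$, then comparing the two sides of \eqref{eq:cubic} at $j_3$,
$\frac12(j_2+j_3)$ and $j_2$ gives three real roots. At such points $S_\BH(j)=0$,
while the index grows exponentially in $N^2$.

The theorem does not cover small charges or exponentially unequal ones. Nor does it
cover the two grey galaxy phases of \cite{Choi}, which are seen only when $J_1-J_2$
is fixed rather than summed over.

\subsection{Context}
The function $F$ was proposed in \cite{HHZ} and obtained from field theory in
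\cite{CCMM,CKKN,BM}. For fixed $N$ and $\tau\to0$, the integral reduces to a
Chern--Simons matrix model \cite{GHLP,AM}. The large $N$ computations identify a
saddle point or a Bethe solution, and, as \cite[\S1.4]{Choi} points out, generally
leave its dominance open.

The field theory evidence for the other phases of the index has been numerical.
Computations for $N\le10$ in \cite{Choi} and $N\le15$ in \cite{DPZ} support the grey
galaxy phases, and \cite{DGPUZ} treats three-dimensional analogues. For the dual
dressed phases, \cite{Choi} reports that the accessible charges do not distinguish
the prediction from the alternatives. We know of no earlier proof that any of the
dressed phases exists.

Several of our tools are borrowed. Macdonald and Hall--Littlewood polynomials have
been applied to the index and to giant graviton expansions in \cite{RH,Huang}.
Lemma \ref{lem:modular} is a form of the modular transformation of the elliptic
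gamma function \cite{FV}, proved by residues as in \cite{Nar}. The quadrature in
Proposition \ref{prop:cluster} is the classical contour argument for Gauss sums,
and its nodes form the basic Bethe solution used in \cite{BM}. We also use the
Faddeev--Popov and Hubbard--Stratonovich devices, Onsager's smearing of point
charges, and symmetric Lagrange interpolation \cite{CL}.

\section{Exact Formulas}\label{sec:exact}

Here we separate the part of the integrand that becomes singular at $|y_1|=1$ or
$|y_2|=1$, and prove Theorem \ref{thm:exact}.

\subsection{The singular kernel}
Write $z_i=\e(u_i)$, $z_{il}=z_i/z_l$, $u_{il}=u_i-u_l$ and $p_k=\sum_i z_i^k$.
For a function $G$ on $(\R/\Z)^n$ and $|y_1|,|y_2|<1$, define
\[
\langle G\rangle_n=\frac1{n!}\int G\ \prod_{i\ne l}(1-z_{il})
\prod_{i,l}\frac{1-y_1y_2z_{il}}{(1-y_1z_{il})(1-y_2z_{il})}\dd u ,
\]
with $\langle G\rangle_0=G$. Weyl's integration formula gives
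$I_N=\langle G_N\rangle_N$, where $G_n$ is the function of $n$ variables
\[
G_n=\exp\sum_{k\ge1}\frac{\gamma_k}{k}p_kp_{-k},\qquad
\gamma_k=(1-y_1^k)(1-y_2^k)\Big(1-\frac{1-y_3^k}{(1-q^k)^2}\Big).
\]

\begin{lem}\label{lem:kernel}
If $\frac12\le|y_1|<1$ and $|y_2|<1$, then
\[
|\langle G\rangle_n|\le(1-|y_1|)^{-n}\Big(\frac4{1-|y_2|}\Big)^{n^2}\sup|G| .
\]
\end{lem}

\begin{proof}
By Cauchy's determinant,
\[
\frac{\prod_{i\ne l}(1-z_{il})}{\prod_{i,l}(1-y_1z_{il})}
=y_1^{-\binom n2}\det\Big[\frac1{1-y_1z_{il}}\Big].
\]
Bound the $n!$ terms of the determinant, and the remaining factors, by their maxima.
\end{proof}

\subsection{Hall--Littlewood polynomials}
Let $y=y_1$. We use the following facts from \cite[III.2 and III.4]{Mac}. The
Hall--Littlewood functions $P_\mu$ form a $\Z[y]$-basis of the symmetric functions,
unitriangular against the monomial basis in dominance order. In $n$ variables
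$P_\mu$ vanishes if $\ell(\mu)>n$, and otherwise
\begin{equation}\label{eq:HL}
P_\mu=\sum_{\sigma\in\mathrm S_n/\mathrm S_n^\mu}
\sigma\Big(z^\mu\prod_{\mu_i>\mu_l}\frac{z_i-yz_l}{z_i-z_l}\Big),
\end{equation}
where $\mathrm S_n^\mu$ is the stabilizer of $\mu$. A scalar multiple $Q_\mu$ of
$P_\mu$ is given in $n\ge\ell(\mu)$ variables by
\[
Q_\mu=\frac{(1-y)^n}{\Pi_{n-\ell(\mu)}(y)}\sum_{\sigma\in\mathrm S_n}
\sigma\Big(z^\mu\prod_{i<l}\frac{z_i-yz_l}{z_i-z_l}\Big),
\]
and
\begin{equation}\label{eq:cauchy}
\sum_\mu P_\mu(z)Q_\mu(z')=\exp\sum_{k\ge1}\frac{1-y^k}{k}p_k(z)p_k(z').
\end{equation}

On symmetric Laurent polynomials consider the symmetric bilinear form
\[
(f,f')_n=\frac1{n!}\int f(z)f'(z^{-1})
\frac{\prod_{i\ne l}(1-z_{il})}{\prod_{i,l}(1-yz_{il})}\dd u .
\]
Inserting the formula for $Q_\mu$ gives
\begin{equation}\label{eq:ct}
(f,Q_\mu)_n=\frac1{\Pi_{n-\ell(\mu)}(y)}\int f(z)z^{-\mu}
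\prod_{i<l}\frac{1-z_{li}}{1-yz_{li}}\dd u .
\end{equation}
For $f=P_\nu$ this integral vanishes unless $\nu$ dominates $\mu$, and equals $1$
if $\nu=\mu$. Since the form is symmetric, we recover the orthogonality relation
\begin{equation}\label{eq:orth}
(P_\nu,Q_\mu)_n=\frac{\delta_{\mu\nu}}{\Pi_{n-\ell(\mu)}(y)}.
\end{equation}

\subsection{Degree bound}

\begin{lem}\label{lem:degree}
Let $G$ be a Laurent polynomial in $z_1,\dots,z_n$, independent of $y_1,y_2$, with
all exponents in $[-D,D]$. Then $\Pi_n(y_1)\langle G\rangle_n$ is a polynomial in
$y_1$ of degree at most $n^2(D+1)$, with coefficients holomorphic in $|y_2|<1$.
\end{lem}

\begin{proof}
We may symmetrize $G$. By \eqref{eq:cauchy},
\[
\langle G\rangle_n=\sum_{\ell(\mu)\le n}y_2^{|\mu|}\,(GP_\mu,Q_\mu)_n .
\]
The integral in \eqref{eq:ct} is a polynomial in $y$. For any $Y\ge1$ and $|y|\le Y$
it can be computed on the torus $|z_i|=(2Y)^{-i}$. There the product over $i<l$ is
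bounded and $G=O(Y^{n^2D})$. Also $|\sigma z^\mu|\le|z^\mu|$ for every $\sigma$,
so \eqref{eq:HL} gives $z^{-\mu}P_\mu=O(Y^{\binom n2})$ uniformly in $\mu$.
Finally, $\Pi_n/\Pi_{n-\ell(\mu)}$ is a polynomial of degree at most
$\binom{n+1}2$. The series for $\Pi_n\langle G\rangle_n$ therefore converges to an
entire function of $y$ which is $O(Y^{n^2(D+1)})$ on $|y|\le Y$, locally uniformly
in $y_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}
Put $\omega_k=1-(1-y_2^k)(1-y_3^k)/(1-q^k)^2$, so that
$f_k=y_1^k+(1-y_1^k)\omega_k$. Let $\mathcal B$ be the endomorphism
$p_k\mapsto\omega_kp_k$ of the algebra of symmetric functions, and let
$\mathcal B_\mu$ be the coefficient of $P_\mu$ in $\mathcal BP_\mu$. By
\eqref{eq:cauchy} and \eqref{eq:orth}, as formal series,
\[
I_N=\sum_\mu(\mathcal BP_\mu,Q_\mu)_N
=\sum_{\ell(\mu)\le N}\frac{\mathcal B_\mu}{\Pi_{N-\ell(\mu)}(y_1)} .
\]
For $(x;y)_\infty=\prod_{i\ge0}(1-xy^i)$, Euler's identities read
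\begin{equation}\label{eq:euler}
\frac1{(x;y)_\infty}=\sum_{i\ge0}\frac{x^i}{\Pi_i(y)},\qquad
(x;y)_\infty=\sum_{i\ge0}\frac{(-x)^iy^{\binom i2}}{\Pi_i(y)} .
\end{equation}
Since $\mathcal B_\mu$ does not depend on $N$, we obtain
\begin{equation}\label{eq:gen}
\sum_NR_Nx^N=(x;y_1)_\infty(x;y_2)_\infty\sum_NI_Nx^N
=(x;y_2)_\infty\sum_\mu\mathcal B_\mu x^{\ell(\mu)} .
\end{equation}
Now $\mathcal B_\mu$ is a polynomial in $y_1$ and the $\omega_k$, homogeneous of
weight $|\mu|$ when $\omega_k$ has weight $k$. Every monomial of $\omega_k$ has
$n_2+n_3\ge k$, and only finitely many have given $(n_2,n_3)$. Hence $R_N$ has
finitely many monomials with given $(n_2,n_3)$.

It remains to bound their degree. Every monomial of $\gamma_k$ has $k\le2n_3$ and
$n_1\le3n_3$. So the part of $G_n$ with given $n_3$ has degree at most $3n_3$ in
$y_1$, and its exponents in $z$ lie in $[-2n_3,2n_3]$. By Lemma \ref{lem:degree},
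the part of $I_n$ with given $(n_2,n_3)$ is a rational function of $y_1^{1/2}$ which
is $O(|y_1|^{5n^2(n_3+1)})$ at infinity. The coefficients in \eqref{eq:euler} are
bounded at $y=\infty$, so the first equality in \eqref{eq:gen} gives the stated
bound on $n_1$. The bound on $n_2$ follows by symmetry. \qed

\section{Local Asymptotics}\label{sec:local}

We now study $I_N$ for small $\tau$, with estimates that are uniform in $N$.

\subsection{Conventions}\label{sec:conv}
Fix $r\in[0,\infty)^3$ with
\[
t:=\tfrac12(r_1+r_2+r_3)>0,\qquad r_3\ge t/2,
\]
and put $L=e^{1/t}$. We always assume that $t$ is below a small absolute constant.
The letters $C,c$ denote positive absolute constants. In this section $O(\cdot)$ is
absolute, and $o(1)$ refers to $t\to0$, uniformly in everything else.

As coordinates on $\Re\Delta$ we use $\theta_0=\Re\tau/t$, $\theta_1=\Re\Delta_1$
and $\theta_2=\Re\Delta_2$, and we set $\theta_3=1-\theta_1-\theta_2$. On
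$\Im\Delta=r$, the function $t^2\Re F$ converges as $t\to0$, locally uniformly
with its derivatives, to
\[
F_0=\pi\,\theta_1\theta_2\theta_3\,\Im(\theta_0+\ii)^{-2}.
\]
On $\{\theta_1,\theta_2,\theta_3\ge0\}$ this function has maximum
$\Lambda_0=\sqrt3\pi/72$. It is attained only at
$(\theta_0,\theta_1,\theta_2)=(-\frac1{\sqrt3},\frac13,\frac13)$, and is
nondegenerate. Fix a closed cube $B$ centred there, so small that on the concentric
cube $2B$ the Hessian of $F_0$ is negative definite, $-1\le\theta_0\le-\frac12$,
and $0.3\le\theta_1,\theta_2,\theta_3\le0.4$. We regard $B$ as a set of values of
$\Re\Delta$, and put
\[
\Omega=\big\{\Delta:\ \Re\Delta\in\operatorname{int}(2B),\ |\Im\Delta-r|<t/100\big\}.
\]
Note that $\Omega$ may extend beyond $|y_1|=1$ and $|y_2|=1$. On $\Omega$ we have
$|\tau|\asymp t$ and
\[
T:=-\Im\frac1\tau\asymp\frac1t,\quad \Re\lambda\asymp\frac1{t^2},\quad
F=\lambda\theta_1\theta_2\theta_3+O(1/t),\quad \nabla F=O(t^{-3}).
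\]

Define the pair weight and the one-body constant by
\[
w(u)=4\sin^2(\pi u)\exp\Big(2\sum_{k\ge1}\frac{f_k}k\cos2\pi ku\Big),\qquad
\kappa=\exp\sum_{k\ge1}\frac{f_k}k ,
\]
so that for any function $X$
\begin{equation}\label{eq:pair}
\langle G_nX\rangle_n=\frac{\kappa^n}{n!}\int X\prod_{i<l}w(u_{il})\dd u .
\end{equation}
We have
\begin{equation}\label{eq:letters}
1-f_1=1+2\sum_{i\ge1}q^i+\sum_{i\ge0}(i+1)q^i\sum_a(q^2/y_a-y_a),
\end{equation}
and a monomial $x$ with coefficient $b$ in \eqref{eq:letters} contributes the factor
$(1-x\e(u))^b(1-x\e(-u))^b$ to $w$. This continues $w$ meromorphically in
$(u,\Delta)$. In the same way $\kappa$ continues holomorphically to $\Omega$.

Finally, let $\|u\|$ be the distance from $u$ to $\Z$ and let $\eta=1/40$. Fix
$1$-periodic real functions $\chi,g$ of Gevrey class $3/2$, meaning that their
$k$th derivatives are bounded by $C^{k+1}k!^{3/2}$. We require $0\le\chi\le1$,
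$\chi=1$ on $\|u\|\le\eta$, $\chi=0$ on $\|u\|\ge2\eta$, and $g(u)=u$ on
$[-3\eta,3\eta]$.

\subsection{Modular transformation}

\begin{lem}\label{lem:modular}
For $\Delta\in\Omega$, $v=u/\tau$ and $|\Im v|\le T/5$,
\[
w(u)=e^{-\pi\ii/6}\,e^{2F+\pi\ii v^2}\,4\sin^2(\pi v)\,e^{v\alpha(v)+\beta(v)} .
\]
Here $\alpha=\sum_{k\ne0}\alpha_k\e(kv)$ is odd, $\beta=\sum_{k\ne0}\beta_k\e(kv)$ is
even, and $|\alpha_k|,|\beta_k|\le e^{-\pi|k|T/2}$. In particular
$(\kappa\tau)^2=e^{-\pi\ii/6}e^{2F+\beta(0)}$.
\end{lem}

\begin{proof}
By analytic continuation we may take $u$ small and all $\Im\Delta_a>0$.
From \eqref{eq:letters},
\[
w(u)=\vartheta(u;q)\prod_{a,\pm}\Gamma(\Delta_a\pm u),\qquad
\log\Gamma(x)=\sum_{k\ne0}\frac{\e(kx)}{k(\e(k\tau)-1)^2},
\]
where $\vartheta(u;q)=4\sin^2(\pi u)\prod_{i\ge1,\pm}(1-q^i\e(\pm u))^2$. Jacobi's
transformation is
\begin{equation}\label{eq:jacobi}
\vartheta(u;q)=-e^{-2\pi\ii u^2/\tau-\frac{\pi\ii}3(\tau+1/\tau)}\,
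\vartheta\big(v;\e(-1/\tau)\big).
\end{equation}

For $x$ in the open parallelogram spanned by $1$ and $2\tau$, the function
\[
s\longmapsto\frac{2\pi\ii\,\e(sx)}{s\,(\e(s\tau)-1)^2(\e(s)-1)}
\]
decays exponentially away from its poles, so its residues sum to zero. Those at the
nonzero integers sum to $\log\Gamma(x)$. Minus the residue at $0$ is
\[
\lambda\Big(\frac{\tilde x^3}3-\frac{(2\tau^2+1)\tilde x}{12}\Big),
\qquad \tilde x=x-\tau-\tfrac12 .
\]
The sum of this over the six values $x=\Delta_a\pm u$ is
\[
2F-\lambda u^2+\frac{2\pi\ii u^2}\tau+\frac{\pi\ii}3\Big(\tau+\frac52+\frac1\tau\Big).
\]
Together with \eqref{eq:jacobi} and $-\lambda u^2=\pi\ii v^2$, this gives the
explicit factors.

The residue at the double pole $k/\tau$ is
\[
\frac{\e(kx/\tau)}{k\,(\e(k/\tau)-1)}\Big(\frac x\tau+O(1/t)\Big),
\]
where the last term does not depend on $x$. Since $\Delta_a=\theta_a+O(t)$,
\[
\Big|\frac{\e(k\Delta_a/\tau)}{\e(k/\tau)-1}\Big|\le Ce^{-2\pi|k|(0.3T-C)} .
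\]
These residues, and the infinite product in \eqref{eq:jacobi}, make up
$v\alpha+\beta$. The parities come from the sum over $\pm$. Letting $u\to0$ gives
the formula for $\kappa$.
\end{proof}

\subsection{Cluster integrals}
For points $s_1,\dots,s_n$ of the cylinder $\mathbb C/\Z$, put
\[
Y=\sum_i|\Im s_i|,\qquad E=\sup_f\Big|\sum_if(s_i)-n\int_0^1f\Big|,
\]
where $f$ ranges over the $1$-Lipschitz functions supported in $|\Im s|\le2$.

\begin{lem}\label{lem:onsager}
We have $\prod_{i<l}|4\sin^2\pi(s_i-s_l)|\le(Cn)^ne^{2\pi nY-cE^2}$.
\end{lem}

\begin{proof}
Let $\mu$ be the sum of the uniform probability measures on the circles of radius
$1/(10n)$ about the $s_i$. Let $\nu$ be the uniform measure of mass $n$ on $\R/\Z$.
The kernel $\mathcal G(s)=\log|2\sin\pi s|$ is subharmonic, so
\[
\sum_{i\ne l}\mathcal G(s_i-s_l)\le\int\mathcal G*\mu\dd\mu+n\log(Cn).
\]
Put $\Phi=\mathcal G*(\mu-\nu)$. Since $\mathcal G*\nu=\pi n|\Im s|$,
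\[
\int\mathcal G*\mu\dd\mu=-\frac1{2\pi}\|\nabla\Phi\|_2^2+2\pi n\int|\Im s|\dd\mu ,
\]
and the last integral is at most $Y+1$. Finally
$\int f\dd(\mu-\nu)=-\frac1{2\pi}\int\nabla f\cdot\nabla\Phi$, so
$E\le C\|\nabla\Phi\|_2+1$.
\end{proof}

If $f$ is periodic and holomorphic on a strip containing $|\Im s|\le3$ and all the
$s_i$, then cutting it off outside $|\Im s|\le1$ shows that
\begin{equation}\label{eq:disc}
\Big|\sum_if(s_i)-n\int_0^1f\Big|\le C(E+Y)\sup|f| .
\end{equation}

The integral over a cluster of $n\ge1$ eigenvalues in an external field $h$ is
\[
Z_n[h]=\frac{\kappa^n}{n!}\int_{[-2\eta,2\eta]^n}e^{-\lambda(\sum_iu_i)^2}
\prod_i\chi(u_i)h(u_i)\prod_{i<l}w(u_{il})\dd u .
\]

\begin{prop}\label{prop:cluster}
There is an absolute integer $\sR\ge1$ such that the following hold on $\Omega$.
\begin{enumerate}
\item[(a)] Let $\mu\ge0$, and let $h$ be holomorphic on
\[
\mathcal P=\{x+x'\tau:\ x,x'\in\R,\ |x|<3\eta,\ |x'|<\sR+1\}
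\]
with $|h(u)|\le\exp(\mu(t+|u|)/t^2)$. Then
\[
|Z_n[h]|\le|e^{n^2F}|\exp\big(Cn+C\mu n/t+C\mu^2/t^2\big).
\]
\item[(b)] $|Z_n[1]|=(1+o(1))\,|e^{n^2F}|$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: linearization.} Put $v_i=u_i/\tau$ and $v_{il}=v_i-v_l$. By Lemma
\ref{lem:modular}, $e^{-n^2F}Z_n[h]$ equals a number of modulus one times
\begin{equation}\label{eq:Zv}
\frac1{n!}\int e^{W}\prod_i(\chi h)(\tau v_i)\,e^{\pi\ii nv_i^2}
\prod_{i<l}4\sin^2\pi v_{il}\dd v ,
\end{equation}
where, because $\alpha$ is odd,
\[
W=\frac12\sum_{i,l}\big(v_{il}\alpha(v_{il})+\beta(v_{il})\big)
=\sum_{k\ne0}\Big(\sum_i(\alpha_kv_i+\tfrac12\beta_k)\e(kv_i)\Big)
\Big(\sum_l\e(-kv_l)\Big).
\]
Take independent standard complex Gaussians $\mathsf g_k$, put
$\epsilon_k=e^{-\pi|k|T/4}$, and define
\[
A_1(v)=\sum_{k\ne0}\frac{\alpha_k\mathsf g_k}{\epsilon_k}\e(kv),\qquad
A_0(v)=\sum_{k\ne0}\Big(\frac{\beta_k\mathsf g_k}{2\epsilon_k}\e(kv)
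+\epsilon_k\bar{\mathsf g}_k\e(-kv)\Big).
\]
Then $e^W=\mathbb E\prod_ie^{v_iA_1(v_i)+A_0(v_i)}$. Both functions are periodic with
mean zero, and on $|\Im v|\le T/10$ they satisfy
\[
|A_0|+|A_1|\le\rho:=3\sum_{k\ne0}|\mathsf g_k|e^{-\pi|k|T/20}.
\]
The weights in this sum have total $o(1)$. By Jensen's inequality,
\begin{equation}\label{eq:rho}
\mathbb E\,e^{C\rho^2}=1+o(1)\quad\text{for every fixed }C .
\end{equation}
Let $\mathcal Z$ be \eqref{eq:Zv} with $e^W$ replaced by
$\prod_ie^{v_iA_1(v_i)+A_0(v_i)}$. We estimate $\mathcal Z$ for fixed $A_0,A_1$.

\emph{Step 2: completing the square.} Suppose $\rho\le c_0n$, with $c_0$ a small
absolute constant. The map $s=v+A_1(v)/(2\pi\ii n)$ commutes with integer
translations. It has a holomorphic inverse $v(s)$ on $|\Im s|\le T/11$, with
$v(s)-s$ and $v'(s)-1$ both $O(\rho/n)$. Put
\[
\Xi(s,s')=\log\frac{\sin\pi(v(s)-v(s'))}{\sin\pi(s-s')} .
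\]
This function is holomorphic, periodic in each variable, and $O(\rho/n)$. Its
diagonal value is $\log v'(s)$. In the variables $s_i$, and apart from the factors
$\chi h$, the integrand of $\mathcal Z$ is therefore
\begin{equation}\label{eq:sform}
e^{H}\prod_ie^{\pi\ii ns_i^2}\prod_{i<l}4\sin^2\pi(s_i-s_l),
\end{equation}
where
\[
H=\sum_i\Big(A_0(v_i)-\frac{A_1(v_i)^2}{4\pi\ii n}\Big)+\sum_{i,l}\Xi(s_i,s_l)
\]
is symmetric and periodic in each $s_i$.

The mean of $A_0(v(s))$ over $[0,1]$ is $O(\rho^2/n)$. With $d(s)=v(s)-s$,
\[
\Xi(s,s')=\pi\big(d(s)-d(s')\big)\cot\pi(s-s')+O(\rho^2/n^2).
\]
The first term integrates to zero at fixed $s-s'$, so the mean of $\Xi$ over
$[0,1]^2$ is $O(\rho^2/n^2)$. Applying \eqref{eq:disc} one variable at a time gives
\begin{equation}\label{eq:H}
|H|\le C\rho^2+C\rho(E+Y).
\end{equation}
By Lemma \ref{lem:onsager} there is thus an absolute $C_1\ge2\pi$ with
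\begin{equation}\label{eq:vdm}
\frac1{n!}\Big|e^H\prod_{i<l}4\sin^2\pi(s_i-s_l)\Big|\le C^ne^{C\rho^2+C_1nY}.
\end{equation}
Choose $\sR\ge C_1/2\pi$.

\emph{Step 3: the contour.} Where $\chi=1$ we may deform each $s_i$-contour. We use
the polygonal path with vertices
\[
-\eta/\tau,\quad \sR-\eta/\tau,\quad \sR,\quad -\sR,\quad -\sR+\eta/\tau,\quad \eta/\tau,
\]
joined by segments of length at most $c_0$ to the two undeformed outer pieces.
During the deformation $\tau v(s)$ stays in $\mathcal P$. For $s=x'+x/\tau$ we have
$|\Im s|=|x|T$ and
\[
\Re(\pi\ii s^2)=2\pi xx'T-x^2\Re\lambda .
\]
Hence on the whole new contour
\begin{equation}\label{eq:gauss}
\Re(\pi\ii s^2)\le-2\pi\sR|\Im s|-c|\Im s|^2,\qquad |s|\le C(1+|\Im s|).
\end{equation}
The linear term absorbs $C_1nY$ in \eqref{eq:vdm}. The factors $h$ contribute at
most $\exp(C\mu(n+Y)/t)$. Since $Y^2\le n\sum_i|\Im s_i|^2$, a quarter of the
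quadratic term absorbs $C\mu Y/t$ at the cost of $C\mu^2/t^2$. Therefore
\begin{equation}\label{eq:Zbound}
|\mathcal Z|\le\exp\big(Cn+C\rho^2+C\mu n/t+C\mu^2/t^2\big).
\end{equation}

If $\rho>c_0n$, we use the same contour with $s=v$. Now
\[
\Big|\sum_i\big(v_iA_1(v_i)+A_0(v_i)\big)\Big|\le C\rho(n+Y)\le C\rho^2+C\rho Y,
\]
and another quarter of the quadratic term absorbs $C\rho Y$ at the cost of
$C\rho^2$. So \eqref{eq:Zbound} holds in this case too. Taking expectations
proves (a).

\emph{Step 4: quadrature.} Let $h=1$ and $\rho\le c_0n$, and start again from
\eqref{eq:sform}. For periodic holomorphic $f$,
\[
e^{\pi\ii ns^2}f(s)=\tilde f(s+1)-\tilde f(s),\qquad
\tilde f(s)=\frac{e^{\pi\ii ns^2}f(s)}{(-1)^n\e(ns)-1}.
\]
Apply the residue theorem between the part of the contour where $\chi=1$, indented
to avoid poles, and its translate by $1$. This represents the functional
$f\mapsto\int\chi\,e^{\pi\ii ns^2}f\dd s$ by a measure $\nu_0+\nu_1$.

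The measure $\nu_0$ consists of $n$ atoms of modulus $1/n$ at equally spaced points
of $\R/\Z$, and it does not depend on $A_0,A_1$. The measure $\nu_1$ lives on the
outer pieces and on two horizontal unit segments at their ends. Its total variation
is at most $e^{-cn/t^2}$.

Use this representation in each variable. By \eqref{eq:vdm}, the terms containing
at least one factor $\nu_1$ total at most $e^{C\rho^2-cn/t^2}$. In the remaining
term the $s_i$ must occupy all $n$ atoms. There the product of sines has modulus
$n^n$, $Y=0$ and $E\le1$. By \eqref{eq:H}, this term is a deterministic number of
modulus one times $e^{O(\rho+\rho^2)}$.

By \eqref{eq:Zbound}, the event $\rho>c_0n$ contributes at most
$\mathbb E[e^{C\rho^2};\rho>c_0]$. Part (b) now follows from \eqref{eq:rho}.
\end{proof}

\subsection{Crude bounds}
For $\theta_1,\theta_2,\theta_3>0$ with sum $1$, let $V$ be the convolution on
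$\R/\Z$ of the indicator functions of the intervals $[0,\theta_a]$. It is even,
nonnegative and $1$-Lipschitz. On $\Omega$ we have $V(u)\ge c\|u\|^2$. Its Fourier
series is
\begin{equation}\label{eq:spline}
\lambda\big(\theta_1\theta_2\theta_3-V(u)\big)=\sum_{k\ge1}\frac{\gamma_k^0}k\cos2\pi ku,
\qquad \gamma_k^0=\frac{\prod_a(1-\e(k\theta_a))}{4\pi^2k^2\tau^2}.
\end{equation}
The poles of $w$ near the real axis are cleared by the trigonometric polynomial
\[
\mathsf D(u)=\prod_{0\le i<10\sR}\ \prod_{a,\pm}\big(1-y_aq^i\e(\pm u)\big)^{i+1},
\]
whose degree $d_0$ is an absolute constant.

\begin{lem}\label{lem:crude}
Let $\Delta\in\Omega$. For real $u_1,\dots,u_n$,
\[
\log|G_n|=n^2\Re F-\Re\lambda\sum_{i,l}V(u_{il})+O(n^2/t).
\]
On the strip $|\Im u|\le5\sR t$, the function $\mathsf Dw$ is holomorphic, with
modulus at most
\[
\exp\big(2\Re F-2\Re\lambda\,V(\Re u)+C/t\big).
\]
The same holds for $w(u)/(\e(u)-1)$ on the part of the strip where
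$|\Re u|\le\frac15$.
\end{lem}

\begin{proof}
For $kt\le1$, Taylor expansion gives $\gamma_k=\gamma_k^0+O(1/kt)$. For $kt>1$ the
same holds, because $\gamma_k=O(e^{-ckt})$. Summing against $1/k$ and using
\eqref{eq:spline} gives the first claim.

Next remove from $w$ the finitely many factors coming from the constant term and the
terms $i<10\sR$ in \eqref{eq:letters}. Their product is $\mathsf N/\mathsf D$, where
$\mathsf N$ is divisible by $\e(u)-1$, with bounded quotient on the strip. What
remains is $\exp(2\sum_k\gamma_k'k^{-1}\cos2\pi ku)$. Here
$\gamma'_k=\gamma_k^0+O(1/kt)$ for $kt\le1$, and $\gamma_k'=O(e^{-18\pi\sR kt})$ for
$kt>1$. On the strip, therefore,
\[
\gamma_k'\cos2\pi ku=\gamma_k^0\cos(2\pi k\Re u)+O(1/kt)
\]
for all $k$, and we conclude as before. The last claim follows because $\mathsf D$ is
bounded below for $|\Re u|\le\frac15$.
\end{proof}

The index is periodic in $\Delta$ under the lattice dual to $\mathbb L$, and
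$I_N(-\bar\Delta)=\overline{I_N(\Delta)}$. The next lemma shows that only the two
boxes $\pm B$ matter.

\begin{lem}\label{lem:minor}
Let $0<\varepsilon\le1/L$ and $\Im\Delta=r+(\varepsilon,1/L,0)$. Then
\[
|I_N|\le\varepsilon^{-N}\exp\big((\Lambda_0+o(1))N^2/t^2\big).
\]
If $\Re\Delta\notin B\cup(-B)$ modulo periods, then $\Lambda_0+o(1)$ may be
replaced by $\Lambda_0-c$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:kernel}, $|I_N|\le\varepsilon^{-N}e^{CN^2/t}\sup|G_N|$. If $\mu$ is
the empirical probability measure of the $u_i$, then
\begin{equation}\label{eq:sum}
\frac{t^2}{N^2}\log|G_N|=\sum_{k\ge1}\frac{t^2\Re\gamma_k}k\,|\hat\mu(k)|^2 .
\end{equation}
For all values of $\Re\Delta$, the $k$th term is $O(k^{-3})$. Take a sequence with
$t\to0$ along which \eqref{eq:sum} has a limit that is at least $\Lambda_0$. It
suffices to show that the limit equals $\Lambda_0$, and that a subsequence lies in
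$\pm B$.

Since $|1-q^k|\ge1-|q|^k$, the $k$th term has upper limit at most $2/(\pi^2k^3)$.
The sum of these over $k\ge2$ is below $0.042$, whereas $\Lambda_0>0.075$. So the
first term is positive and bounded away from zero. This forces $|1-q|=O(t)$, and
keeps every $y_a$ away from $1$.

Using periodicity and conjugation, we may now assume that $\theta_0$ converges, that
$\theta_1,\theta_2,\theta_3$ have positive limits, and that $\mu$ converges weakly.
Since $\gamma_1^0$ is a positive multiple of $\lambda$, we have
$\Im(\theta_0+\ii)^{-2}>0$ in the limit. By \eqref{eq:spline} and dominated
convergence, the limit of \eqref{eq:sum} is
\[
\pi\Im(\theta_0+\ii)^{-2}\Big(\theta_1\theta_2\theta_3-\int V*\mu\dd\mu\Big)
\le F_0\le\Lambda_0 .
\]
Equality holds only at the centre of $B$.
\end{proof}

\subsection{Sector expansion}

\begin{thm}\label{thm:sectors}
There are absolute constants $\delta_1>0$ and $m_0\in\mathbb N$ such that, for
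$\Delta\in\Omega$ with $|y_1|,|y_2|<1$,
\[
I_N=\Psi_{N,0}+\sum_{1\le m\le\delta_1N}\langle\Psi_{N,m}\rangle_{m_0m}
+\langle\Psi_{N,\infty}\rangle_N .
\]
The functions $\Psi$ are smooth in $u$, holomorphic in $\Delta$ on all of $\Omega$,
and have the following properties there.
\begin{enumerate}
\item[(a)] $|\Psi_{N,0}|=(1+o(1))\,N|\tau|^{-1}|e^{N^2F}|$.
\item[(b)] $|\Psi_{N,m}|\le|e^{N^2F}|e^{-cmN/t^2}$ for $1\le m\le\delta_1N$, and
$|\Psi_{N,\infty}|\le|e^{N^2F}|e^{-cN^2/t^2}$.
\item[(c)] For fixed $m$ and $t$ there are $C',c'>0$ such that the coefficient of
$z^\nu$ in the Fourier series of $\Psi_{N,m}$ has modulus at most
$|e^{N^2F}|\exp(C'N-c'|\nu|^{2/3})$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $m_0=2d_0+1$ and $\phi(x)=\sqrt{\lambda/\pi}\,e^{-\lambda x^2}$. The constant
$\delta_1\le1/(2m_0)$ will be chosen in Step 3. Define
\[
\mathcal K(u)=\phi\Big(\sum_ig(u_i)\Big)\sum_ig'(u_i),\qquad
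X_m(u)=\sum_{|A|=m}\ \prod_{i\in A}(1-\chi(u_i))\prod_{i\notin A}\chi(u_i),
\]
where $A$ runs over subsets of $\{1,\dots,N\}$. The function
$X=\sum_{m\le\delta_1N}X_m$ takes values in $[0,1]$.

\emph{Step 1: fixing the centre.} Let $u-x$ denote the simultaneous translation of
all the $u_i$. By translation invariance,
\[
I_N=\sum_{m\le\delta_1N}\langle G_N\mathcal KX_m\rangle_N
+\langle\Psi_{N,\infty}\rangle_N,\qquad
\Psi_{N,\infty}=G_N\cdot\Big(1-\int_0^1(\mathcal KX)(u-x)\dd x\Big).
\]
The bracket is $O(N/t)$. Let $\delta_2>0$ be small in terms of $\delta_1$. If
$\sum_{i,l}\|u_{il}\|^2>\delta_2N^2$, the bound on $\Psi_{N,\infty}$ follows from
Lemma \ref{lem:crude}.

Otherwise, after a translation, $\sum_i\|u_i\|^2\le\delta_2N$. Then $X(u-x)=1$ for
$\|x\|\le\eta/2$, and $X(u-x)=0$ for $\|x\|\ge3\eta$. The function
$\Sigma(x)=\sum_ig(u_i-x)$ satisfies $|\Sigma(x)+Nx|\le\eta N/4$ for $|x|\le3\eta$,
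and $\mathcal K(u-x)=-\phi(\Sigma(x))\Sigma'(x)$. Since $\int_\R\phi=1$, the
bracket is $O(Nt^{-1}e^{-cN^2/t^2})$. Lemma \ref{lem:crude} again gives the bound.

The term $m=0$ is $\Psi_{N,0}=N\sqrt{\lambda/\pi}\,Z_N[1]$, so (a) is Proposition
\ref{prop:cluster}(b).

\emph{Step 2: removing the poles.} Let $m\ge1$. By symmetry take
$A=\{1,\dots,m\}$. An eigenvalue in $A$ may create poles in the variables of the
cluster, and we transfer these to a few of them. Let $\varpi$ be the monic
polynomial in $z=\e(u)$, of degree $2d_0m$, that is proportional to
$\prod_{l\le m}z^{d_0}\mathsf D(u-u_l)$. Let $A'$ range over the subsets of
$\{m+1,\dots,N\}$ of size $2d_0m$. Then
\begin{equation}\label{eq:interp}
1=\sum_{A'}\ \prod_{i\notin A\cup A'}\frac{\varpi(z_i)}{\prod_{l\in A'}(z_i-z_l)} .
\end{equation}
Indeed, for any monic $\varpi$ of this degree, the right side is symmetric in
$z_{m+1},\dots,z_N$ with at most simple poles on the diagonals. It is therefore a
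polynomial, and it is bounded along generic rays, so it is constant. When $\varpi$
has simple roots, placing $2d_0m$ of the variables at those roots gives the value
$1$. The general case follows by continuity.

Insert \eqref{eq:interp} into \eqref{eq:pair}. Put $\bar m=m_0m$ and $n=N-\bar m$,
and by symmetry take $A'=\{m+1,\dots,\bar m\}$. We obtain
$\langle G_N\mathcal KX_m\rangle_N=\langle\Psi_{N,m}\rangle_{\bar m}$, with
\[
\Psi_{N,m}=\binom{\bar m}m\prod_{l\le m}(1-\chi(u_l))\prod_{m<l\le\bar m}\chi(u_l)
\cdot\Big(n+\sum_{l\le\bar m}g'(u_l)\Big)\,G_{\bar m}\,\phi(b)\,Z_n[h].
\]
Here $b=\sum_{l\le\bar m}g(u_l)$ and
\[
h(u)=e^{-2\lambda bu}\,\varpi(z)\prod_{l\le m}w(u-u_l)
\prod_{m<l\le\bar m}\frac{w(u-u_l)}{z-z_l}.
\]

\emph{Step 3: estimates.} By Lemma \ref{lem:crude}, on the support of the cutoffs the
function $h$ is holomorphic in $u\in\mathcal P$ and $\Delta\in\Omega$, and
\[
\log|h(u)|\le2\bar m\Re F-2\Re\lambda\sum_{l\le\bar m}V(u_l)+Cm\,\frac{t+|u|}{t^2}.
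\]
For $l\le m$ we have $\|u_l\|\ge\eta$, so $V(u_l)\ge c$. Also $n\ge N/2$.
Proposition \ref{prop:cluster}(a) and Lemma \ref{lem:crude} now give
\[
|\Psi_{N,m}|\le|e^{N^2F}|\exp\Big(-\frac{cmN}{t^2}+\frac{CmN}t+\frac{Cm^2}{t^2}\Big).
\]
The constants here do not depend on $\delta_1$. Taking $\delta_1$ small proves (b).

For (c), treat $b$ as an independent variable. The estimate for $h$ persists when
$b$ and the $u_l$ move a distance $t/100$ into the complex plane. On that
neighbourhood $G_{\bar m}\phi(b)Z_n[h]$ is holomorphic and bounded by
$|e^{N^2F}|e^{C'N}$. The Gevrey class is stable under products and under
composition with analytic functions. So the derivatives of $\Psi_{N,m}$ of order $k$
are at most $|e^{N^2F}|e^{C'N}(C')^kk!^{3/2}$. Integrating by parts and optimizing
over $k$ proves (c).
\end{proof}

\section{Coefficient Asymptotics}\label{sec:coef}

We now combine Theorems \ref{thm:exact} and \ref{thm:sectors} to prove Theorem
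\ref{thm:main}.

\subsection{Admissible points}
Call $\Delta^*$ \emph{admissible} if $r=\Im\Delta^*$ satisfies the conventions of
\S\ref{sec:conv}, $\Re\Delta^*\in\frac14B$, and
\[
j^*:=\frac{\nabla F(\Delta^*)}{2\pi\ii}\in(0,\infty)^3 .
\]
Fix such a point, and put $\Lambda=\Re F(\Delta^*)$. Until \S\ref{sec:proof}, we
take $N$ large in terms of all fixed data. Primed constants and $O(\cdot)$ may depend
on those data, while $C,c$ remain absolute.

Since $j^*$ is real, $\Delta^*$ is a critical point of $\Re F$ on $B+\ii r$, where
this function is strictly concave. Thus $\Lambda=(\Lambda_0+o(1))/t^2$ is its
maximum, and
\begin{equation}\label{eq:gap}
\Re F\le\Lambda-c/t^2\quad\text{on }\big(B\setminus\operatorname{int}\tfrac12B\big)+\ii r .
\end{equation}
The maximum is nondegenerate. So if $\Im\Delta_a$ is changed from $r_a$ to
$r_a-\sigma$, with $\sigma$ real and small, then
\begin{equation}\label{eq:shift}
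\max_{\Re\Delta\in B}\Re F\le\Lambda+2\pi\sigma j_a^*+O(\sigma^2).
\end{equation}
We shall repeatedly translate an integral over a box in an imaginary direction. By
Stokes' theorem this creates \emph{side terms}, on which $\Re\Delta$ lies on the
boundary of the box and \eqref{eq:gap} applies.

For a series $f=\sum f_\n\e(\n\cdot\Delta)$, write $f[\n]=f_\n\e(\n\cdot\Delta^*)$.
In particular
\begin{equation}\label{eq:norm}
|I_N[\n]|=|d_N(\n)|\,e^{-2\pi r\cdot\n}.
\end{equation}
Let $\psi(\Re\Delta)$ be a smooth cutoff supported in $B$ and equal to $1$ on
$\frac12B$. On the torus $\Im\Delta=r$ define the smooth function
\[
\mathcal M_N(\Delta)=(\psi\Psi_{N,0})(\Delta)+\overline{(\psi\Psi_{N,0})(-\bar\Delta)},
\]
and define $\mathcal M_N[\n]$ through its Fourier series. The boxes $\pm B$ are
disjoint modulo periods, so Theorem \ref{thm:sectors}(a) gives
\begin{equation}\label{eq:total}
\Big|\sum_{\n\in\mathbb L}\mathcal M_N[\n]\Big|=|\Psi_{N,0}(\Delta^*)|\ge e^{N^2\Lambda},
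\qquad \mathcal M_N[\n]=O(Ne^{N^2\Lambda}).
\end{equation}

\begin{lem}\label{lem:model}
For $\delta>0$, the sum of $|\mathcal M_N[\n]|$ over $|\n-N^2j^*|>\delta N^2$ is at
most $e^{N^2\Lambda-c'N^2}$.
\end{lem}

\begin{proof}
Suppose $|n_a-N^2j_a^*|>\delta N^2$. In the integral for the Fourier coefficient,
the part outside $\frac12B$ is exponentially small by \eqref{eq:gap}. On $\frac12B$
apply \eqref{eq:shift}, with $\sigma$ small and of the sign of $n_a-N^2j_a^*$. This
gives $|\mathcal M_N[\n]|\le e^{N^2\Lambda-c'N^2}$. Integration by parts and Cauchy's
estimates also give $|\mathcal M_N[\n]|\le N^{O(1)}e^{N^2\Lambda}(1+|\n|)^{-8}$. Sum
the geometric mean of the two bounds.
\end{proof}

\subsection{An approximate recurrence}

\begin{prop}\label{prop:coef}
Let $0\le n_1\le N^6$ and $0\le n_2\le4LN^2$.
\begin{enumerate}
\item[(a)] We have $|I_N[\n]-\mathcal M_N[\n]|\le e^{N^2\Lambda-N}$. In particular
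$I_N[\n]=O(Ne^{N^2\Lambda})$.
\item[(b)] Suppose $r_1=0$. For every $K\in\mathbb N$ there is $M\in\mathbb N$ such
that, for each fixed $\delta>0$,
\[
\big|(\Pi_M(y_1)I_N)[\n]\big|\le e^{N^2\Lambda-KN}\quad\text{if }n_1\ge(j_1^*+\delta)N^2 .
\]
\end{enumerate}
The same holds with the indices $1$ and $2$ exchanged.
\end{prop}

\begin{proof}
Write $I_N[\n]$ as the average of $I_N(\Delta)\,\e(\n\cdot(\Delta^*-\Delta))$ over the
torus $\Im\Delta=r+(N^{-6},1/L,0)$. The exponential has modulus at most $e^{CN^2}$
there. By Lemma \ref{lem:minor}, the complement of $\pm B$ contributes at most
\begin{equation}\label{eq:tiny}
\exp\big(N^2(\Lambda-c/t^2)\big).
\end{equation}
By conjugation it suffices to treat $B$, where we use Theorem \ref{thm:sectors}.
Since $|\nabla F|\le Ct^{-3}\le L$, the displacement from $\Im\Delta=r$ changes
$\Re F$ by at most $C$. By Lemma \ref{lem:kernel}, the contribution of
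$\Psi_{N,\infty}$ also obeys \eqref{eq:tiny}.

For the term $m\ge1$, lower $\Im\Delta_2$ to $r_2+m/(LN)$. The side terms obey
\eqref{eq:tiny}. On the new contour, $N^2\Re F\le N^2\Lambda+CmN$ and the
exponential is at most $e^{CmN}$. The factor in Lemma \ref{lem:kernel} is at most
\[
N^{Cm}(CLN/m)^{Cm^2}\le e^{CmN/t}.
\]
By Theorem \ref{thm:sectors}(b), this term contributes at most
$e^{N^2\Lambda-2mN}$. For the term $m=0$, move to $\Im\Delta=r$ and insert $\psi$,
with errors that obey \eqref{eq:tiny}. This proves (a).

For (b) take $M=m_0K$, and repeat the argument with the extra factor $\Pi_M(y_1)$.
The terms $m>K$ are already small enough. For $m\le K$, truncate the Fourier series
of $\Psi_{N,m}$ to $|\nu|\le\delta N^2/(4M^2)$. By Theorem \ref{thm:sectors}(c), the
resulting error is at most $\exp(N^2\Lambda+O(N)-c'N^{4/3})$.

For each retained $\nu$, Lemma \ref{lem:degree} shows that
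$\Pi_M(y_1)\langle z^\nu\rangle_{m_0m}$ is a polynomial in $y_1$ of degree at most
$\delta N^2/2$. By Lemma \ref{lem:kernel} it is $N^{O(1)}$ on $|y_1|=1-N^{-2}$. It is
therefore at most $N^{O(1)}\max(1,|y_1|)^{\delta N^2/2}$ everywhere.

We may thus lower $\Im\Delta_1$ to $-\sigma$, for a small fixed $\sigma>0$. The side
terms are exponentially small in $N^2$ by \eqref{eq:gap}. By \eqref{eq:shift}, the
new contour contributes at most
\[
\exp\big(N^2(\Lambda-\pi\sigma\delta+O(\sigma^2))+O(N)\big).
\]
This proves (b). The hypotheses are symmetric in the indices $1$ and $2$.
\end{proof}

\subsection{The reduced index}
Call a sequence $(U_i)_{i\ge1}$ of power series in $y_1,y_2$ \emph{tame} if, for all
large $N$ and all $i$, the coefficients of $U_i$ with exponents at most $N^5$ have
absolute sum at most $N^{7i}$. The corresponding sum for $1/\Pi_i$ is at most
$(N^5+1)^i$. Hence the coefficients of $x^i$ in
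$((x;y_1)_\infty(x;y_2)_\infty)^{\pm1}$ form tame sequences, and so do partial sums
of their convolution.

\begin{lem}\label{lem:tame}
If $(U_i)$ is tame and $k\ge0$ is fixed, then for $n_1\le N^5$ and $n_2\le LN^2$,
\[
\sum_{k<i\le N}\big|(U_iI_{N-i})[\n]\big|\le e^{(N-k)^2\Lambda-N}.
\]
\end{lem}

\begin{proof}
For $i\le N/2$, Proposition \ref{prop:coef}(a) bounds the $i$th term by
$O(N^{7i+1})e^{(N-i)^2\Lambda}$. This suffices, because $\Lambda\ge2$ and
$(N-k)^2-(N-i)^2\ge(i-k)N$. For $i>N/2$, Lemma \ref{lem:minor} with
$\varepsilon=N^{-6}$ bounds the term by $e^{N^2\Lambda/2}$.
\end{proof}

The next result says that, to any exponential order in $N$, the reduced index carries
no more charge than the black hole.

\begin{prop}\label{prop:core}
Let $\n\in[0,LN^2]^3$.
\begin{enumerate}
\item[(a)] We have $|R_N[\n]-\mathcal M_N[\n]|\le2e^{N^2\Lambda-N}$.
\item[(b)] If $r_a=0$, then for all fixed $K,\delta>0$,
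\[
|R_N[\n]|\le e^{N^2\Lambda-KN}\quad\text{whenever }n_a\ge(j_a^*+\delta)N^2 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:gen}, $R_N=\sum_{i\ge0}U_iI_{N-i}$, where $U_i$ is the coefficient of
$x^i$ in $(x;y_1)_\infty(x;y_2)_\infty$. Part (a) follows from Proposition
\ref{prop:coef}(a) and Lemma \ref{lem:tame} with $k=0$.

For (b) we may take $a=1$ and $K\in\mathbb N$. Let $M$ be given by Proposition
\ref{prop:coef}(b) for $K+1$, and put $\Pi=\Pi_K(y_1)\Pi_M(y_1)$. For $i\le K$, the
series $\Pi_K(y_1)U_i$ has bounded degree in $y_1$ and polynomially bounded
coefficients. Apply Proposition \ref{prop:coef}(b) with $\delta/2$ to these terms,
and Lemma \ref{lem:tame} with $k=K$ to the others. We find
\begin{equation}\label{eq:rec}
|(\Pi R_N)[\n]|\le N^{O(1)}e^{N^2\Lambda-(K+1)N}
\quad\text{for }(j_1^*+\delta)N^2\le n_1\le N^5 .
\end{equation}

Fix $n_2,n_3\le LN^2$. By Theorem \ref{thm:exact}, the corresponding part of $R_N$ is
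a finite sum of degree $O(N^4)$ in $y_1$. So we may recover it from $\Pi R_N$ by
multiplying by the expansion of $1/\Pi$ in \emph{negative} powers of $y_1$. That
expansion has polynomially bounded coefficients, since all roots of $\Pi$ lie on the
unit circle. Moreover $|y_1|=1$ at $\Delta^*$. Thus $R_N[\n]$ is a sum of $O(N^4)$
of the quantities in \eqref{eq:rec}, with weights $N^{O(1)}$.
\end{proof}

\subsection{Absence of cancellation}

\begin{thm}\label{thm:lower}
Let $\mathcal A=\{a:r_a=0\}\subseteq\{1,2\}$, and suppose that $\Delta_a^*$ is
rational for $a\in\mathcal A$. Let $j\in(0,L)^3$ satisfy $j_a>j_a^*$ for
$a\in\mathcal A$ and $j_a=j_a^*$ otherwise. For every $\delta>0$ and all large $N$,
there is $\n$ with
\[
|\n-N^2j|\le\delta N^2\quad\text{and}\quad|I_N[\n]|\ge e^{N^2\Lambda-O(N)}.
\]
\end{thm}

\begin{proof}
We may take $\delta$ small. For $a\in\mathcal A$ let $k_a$ be the order of the root
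of unity $\zeta_a=\e(\Delta_a^*)$. Put $k_a=0$ for $a\notin\mathcal A$, and
$k=k_1+k_2$. Multiply \eqref{eq:dress} by the polynomial
\[
\Theta=\prod_{a\in\mathcal A}\frac{\Pi_{k_a}(y_a)}{1-y_a/\zeta_a},
\]
and consider the exponents in the set
\[
\mathcal W=\Big\{\n\in\mathbb L:\ \begin{array}{ll}
N^2j_a\le n_a<N^2j_a+1&\text{for }a\in\mathcal A,\\
|n_a-N^2j_a|\le\delta N^2&\text{for }a\notin\mathcal A\end{array}\Big\}.
\]
Call a quantity negligible if it is at most $N^{O(1)}e^{(N-k)^2\Lambda-N}$.

The terms of \eqref{eq:dress} with $i_1+i_2>k$ add up to $\sum_{i>k}U_iI_{N-i}$ for a
tame sequence $(U_i)$. They are negligible by Lemma \ref{lem:tame}.

A term with $i_1+i_2\le k$ and $(i_1,i_2)\ne(k_1,k_2)$ has $i_a<k_a$ for some
$a\in\mathcal A$. Then $\Pi_{i_a}(y_a)$ divides $\Theta$. So this term involves only
coefficients of $R_{N-i_1-i_2}$ whose $a$th exponent is $N^2j_a+O(1)$. It is
negligible by Proposition \ref{prop:core}(b) with $K>2k\Lambda+1$.

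The one remaining term is $R_{N-k}\prod_{a\in\mathcal A}(1-y_a/\zeta_a)^{-1}$. Every
term of these geometric series equals $1$ at $\Delta^*$. Hence, up to a negligible
error,
\[
\sum_{\n\in\mathcal W}(\Theta I_N)[\n]=\sum_{\n\in\mathcal W'}R_{N-k}[\n],
\]
where $\mathcal W'$ is obtained from $\mathcal W$ by relaxing $n_a\ge N^2j_a$ to
$n_a\ge0$ for $a\in\mathcal A$.

By Proposition \ref{prop:core}(a) we may replace $R_{N-k}$ by $\mathcal M_{N-k}$. The
set $\mathcal W'$ contains all lattice points within $\delta N^2/2$ of $(N-k)^2j^*$.
By Lemma \ref{lem:model} and \eqref{eq:total}, the sum therefore has modulus at least
$\frac12e^{(N-k)^2\Lambda}$. On the other hand, it is a combination with bounded
weights of $O(N^6)$ numbers $I_N[\n]$ with $|\n-N^2j|\le\delta N^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
All asymptotic notation in this subsection refers to $J\to\infty$.

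\emph{Step 1: black holes as critical points.} Suppose that \eqref{eq:cubic}, at
charges $j'\ge0$, has a root $\xi$ with $\Im\xi>0$. This root is simple. Put
\[
x_a=\xi-j_a',\qquad \frac1\tau=\sum_a\frac\xi{x_a}-2,\qquad \Delta_a=\frac{\tau\xi}{x_a}.
\]
Then $\sum_a\Delta_a=1+2\tau$, and \eqref{eq:cubic} gives $F=-2\pi\ii\tau\xi$. Using
$\partial F/\partial\Delta_a=F\,(1/\Delta_a-1/\tau)$ and differentiating
\eqref{eq:cubic}, we obtain
\begin{equation}\label{eq:legendre}
\nabla F=2\pi\ii j',\qquad F-2\pi\ii\,j'\cdot\Delta=-2\pi\ii\xi,\qquad
\frac{\partial\xi}{\partial j'_a}=\Delta_a .
\end{equation}

\emph{Step 2: locating the maximum.} Let $\varphi=\arg\xi$ and
$\varphi_a=\arg x_a\in[\varphi,\pi)$. Taking arguments and moduli in
\eqref{eq:cubic} gives
\[
\sum_a\varphi_a=2\pi+2\varphi,\qquad 2(\Im\xi)^3=|\xi|^2\prod_a\sin\varphi_a .
\]
In particular $\varphi_a>2\varphi$. In the triangle with vertices $0,j_a',\xi$, this
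means $|x_a|<j_a'$. So $j'\le j$ implies $|\xi|<2J$ and $\Im\xi=O(J^{2/3})$.

At $j'=(J,J,J)$ we have $x_a\sim x:=(J^2/2)^{1/3}e^{2\pi\ii/3}$. Now let $j'=j^*$
maximize $S_\BH$ over $0\le j'\le j$. Then
\[
|\xi|^2\prod_a\sin\varphi_a\ge(1-o(1))\,J^2(\sqrt3/2)^3 .
\]
So $|\xi|\asymp J$, the sines are bounded below, and $x_a=O(J^{2/3})$. It follows
that $\varphi=o(1)$ and $|\xi|\le(1+o(1))J$.

The numbers $\pi-\varphi_a$ are thus, up to $o(1)$, the angles of a triangle. The
product of the sines of such angles is at most $(\sqrt3/2)^3$, with equality only in
the equilateral case. We conclude that, at $j^*$,
\[
\xi\sim J,\qquad j_a^*\sim J,\qquad x_a\sim x,\qquad \tau\sim\frac x{3J},
\qquad\Delta_a\to\frac13 .
\]
This gives $S_\BH(j^*)\sim\sqrt3\pi(J^2/2)^{1/3}$.

Let $\Delta^*$ be the value of $\Delta$ at $j^*$, and $r=\Im\Delta^*$. By
\eqref{eq:legendre}, $\nabla S_\BH(j^*)=2\pi r$. Maximality therefore gives $r\ge0$
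and $r_a(j_a-j_a^*)=0$. Relabel so that $r_1\le r_2\le r_3$. For large $J$ the point
$\Delta^*$ is admissible, and
\begin{equation}\label{eq:value}
S_\BH(j^*)=\Lambda+2\pi r\cdot j .
\end{equation}
Also $1/t\sim2\sqrt3\,(2J)^{1/3}$, so our hypothesis gives $\max_aj_a<L/2$.

\emph{Step 3: the upper bound.} By Proposition \ref{prop:coef}(a), \eqref{eq:norm}
and \eqref{eq:value}, the upper limit in the definition of $S(j)$ is at most
$S_\BH(j^*)+4\pi t\delta$ for small $\delta$.

\emph{Step 4: the lower bound.} Let $\mathcal A=\{a:r_a=0\}$. If $\mathcal A$ is
empty, Theorem \ref{thm:lower} finishes the proof. Otherwise $1\in\mathcal A$. We
claim that $j^*$ is a limit of points $j'$ at which $\Delta_a$ is rational for every
$a\in\mathcal A$.

We have
\[
\frac1{\Delta_a}-\frac1{\Delta_b}=\frac{j'_b-j'_a}{\tau\xi},
\]
and $\arg(\tau\xi)\to2\pi/3$. Taking imaginary parts at $j^*$ gives
$j_a^*-j_b^*=O(J^{1/3})$. It also gives $j_1^*=j_2^*$ when $\mathcal A=\{1,2\}$.

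Consider the vector fields $\partial_3$ and $D=\partial_1+\partial_2+\partial_3$ in
the variables $j'$. Both are tangent to the plane $j_1'=j_2'$, on which
$\Delta_1=\Delta_2$. By \eqref{eq:legendre}, $D\xi=1+2\tau$ and $Dx_a=2\tau$.
Differentiating
\[
\frac1{\Delta_1}=3+\frac{j_2'-j_1'}{x_2}+\frac{j_3'-j_1'}{x_3}-\frac{2x_1}\xi
\]
at $j^*$, we find
\[
\partial_3\frac1{\Delta_1}\sim\frac1x,\qquad
D\frac1{\Delta_1}=\frac{2(2j_1^*-j_2^*-j_3^*)}{3Jx}+\frac{2x}{3J^2}+o(J^{-4/3}).
\]
The ratio of the second derivative to the first has imaginary part
$2\Im(x^2)/(3J^2)+o(J^{-2/3})$, which is nonzero. So $\Delta_1$ is a local
diffeomorphism from the plane through $j^*$ spanned by these two directions to
$\mathbb C$. This proves the claim.

Choose such points $j'\to j^*$. They are eventually admissible, with the same set
$\mathcal A$. Choose $j''\to j$ with $j''_a>j'_a$ for $a\in\mathcal A$ and
$j_a''=j'_a$ otherwise. Any fixed window about $j$ eventually contains a window about
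$j''$. Apply Theorem \ref{thm:lower} at $j''$ with arbitrarily small windows. By
\eqref{eq:norm} and \eqref{eq:legendre}, the lower limit in the definition of $S(j)$
is at least $S_\BH(j')$, and this tends to $S_\BH(j^*)$. \qed

\medskip
Finally, all seven phases occur in the range of the theorem. Since
$\arg\Delta_a=\arg(\tau\xi)-\varphi_a$, the conditions $r_a=0<r_b$ imply
$j_a^*>j_b^*=j_b\ge J$. So a constraint with $j_a=J$ is never slack. A constraint
with $j_a=2J$ is always slack, because $j_a^*\sim J$. The points $(J,J,J)$,
$(2J,J,J)$ and $(2J,2J,J)$ therefore lie in the black hole phase and in dual dressed
phases of rank two and four, respectively.

\begin{thebibliography}{99}

\bibitem{ACKKN} P. Agarwal, S. Choi, J. Kim, S. Kim and J. Nahmgoong,
\emph{AdS black holes and finite $N$ indices}, Phys. Rev. D \textbf{103} (2021), 126006.

\bibitem{AM} A. Arabi Ardehali and S. Murthy, \emph{The 4d superconformal index near
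roots of unity and 3d Chern--Simons theory}, JHEP \textbf{10} (2021), 207.

\bibitem{BM} F. Benini and E. Milan, \emph{Black holes in 4D $\mathcal N=4$
super-Yang--Mills field theory}, Phys. Rev. X \textbf{10} (2020), 021037.

\bibitem{CCMM} A. Cabo-Bizet, D. Cassani, D. Martelli and S. Murthy,
\emph{Microscopic origin of the Bekenstein--Hawking entropy of supersymmetric
AdS$_5$ black holes}, JHEP \textbf{10} (2019), 062.

\bibitem{CL} W. Y. C. Chen and J. D. Louck, \emph{Interpolation for symmetric
functions}, Adv. Math. \textbf{117} (1996), 147--156.

\bibitem{Choi} S. Choi, D. Jain, S. Kim, V. Krishna, G. Kwon, E. Lee, S. Minwalla and
C. Patel, \emph{Supersymmetric grey galaxies, dual dressed black holes and the
superconformal index}, arXiv:2501.17217.

\bibitem{DDBH} S. Choi, D. Jain, S. Kim, V. Krishna, E. Lee, S. Minwalla and C. Patel,
\emph{Dual dressed black holes as the end point of the charged superradiant
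instability in $\mathcal N=4$ Yang Mills}, arXiv:2409.18178.

\bibitem{CKKN} S. Choi, J. Kim, S. Kim and J. Nahmgoong, \emph{Large AdS black holes
from QFT}, arXiv:1810.12067.

\bibitem{DGPUZ} E. Deddo, S. Geukens, L. A. Pando Zayas, C. F. Uhlemann and W. Zhou,
\emph{Dressed AdS$_4$ black holes in M-theory from the 3d superconformal index},
arXiv:2611.08618.

\bibitem{DPZ} E. Deddo, L. A. Pando Zayas and W. Zhou, \emph{The superconformal index
and black hole instabilities}, JHEP \textbf{05} (2025), 170.

\bibitem{FV} G. Felder and A. Varchenko, \emph{The elliptic gamma function and
$\mathrm{SL}(3,\mathbb Z)\ltimes\mathbb Z^3$}, Adv. Math. \textbf{156} (2000), 44--76.

\bibitem{GHLP} A. Gonz\'alez Lezcano, J. Hong, J. T. Liu and L. A. Pando Zayas,
\emph{Sub-leading structures in superconformal indices: subdominant saddles and
logarithmic contributions}, JHEP \textbf{01} (2021), 001.

\bibitem{GR} J. B. Gutowski and H. S. Reall, \emph{General supersymmetric AdS$_5$
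black holes}, JHEP \textbf{04} (2004), 048.

\bibitem{HHZ} S. M. Hosseini, K. Hristov and A. Zaffaroni, \emph{An extremization
principle for the entropy of rotating BPS black holes in AdS$_5$}, JHEP \textbf{07}
(2017), 106.

\bibitem{Huang} M.-x. Huang, \emph{Giant graviton expansions from symmetric functions
and free fermions}, arXiv:2610.18452.

\bibitem{KMMR} J. Kinney, J. Maldacena, S. Minwalla and S. Raju, \emph{An index for
4 dimensional super conformal theories}, Comm. Math. Phys. \textbf{275} (2007),
209--254.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{Nar} A. Narukawa, \emph{The modular properties and the integral
representations of the multiple elliptic gamma functions}, Adv. Math. \textbf{189}
(2004), 247--267.

\bibitem{RH} G.-f. Ren and M.-x. Huang, \emph{Superconformal index for $\mathcal N=4$
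super Yang--Mills and elliptic Macdonald polynomials}, arXiv:2604.00924.

\end{thebibliography}

\end{document}
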